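\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\frakG}{\mathfrak{G}^{(\beta)}}
\newcommand{\hatG}{\widehat{\mathfrak{G}}^{(\beta)}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\SPD}{\mathsf{SPD}}
\newcommand{\HPD}{\mathsf{HPD}}
\newcommand{\SHPD}{\mathsf{SHPD}}
\newcommand{\SBPD}{\mathsf{SBPD}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Rect}{Rect}
\DeclareMathOperator{\sRect}{sRect}
\newcommand{\tile}[1]{\tikz[scale=.42,baseline=1mm]{\draw[gray](0,0)rectangle(1,1);
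  \draw[thick,rounded corners=2mm]#1;}}
\newcommand{\st}[4]{(#1)&[#2]&\mapsto[#3]&(#4)}

\title[Rectification of bumpless and hybrid pipe dreams]{Rectification of bumpless and hybrid pipe dreams and a formula for involution Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dennin's rectification splits a super pipe dream into two pipe dreams, and so proves the Cauchy identity for double Grothendieck polynomials bijectively. We extend rectification to all $2^n$ types of hybrid pipe dreams, reduced or not, which range from the classic to the bumpless model. This gives bijections between any two of these models that preserve both alphabets and the parameter $\beta$. For bumpless pipe dreams we also construct a rectification that is symmetric under transposition. Its restriction to symmetric diagrams proves the formula for involution Grothendieck polynomials conjectured by Marberg, Morales, and Yu.
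\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To a permutation $w\in S_n$ one attaches a \emph{double Grothendieck polynomial} $\frakG_w(x;y)$ \cite{LS,FK}. Up to a change of variables, its values at $\beta=-1$ and $\beta=0$ represent a Schubert class in the equivariant $K$-theory and the equivariant cohomology of the flag variety. The double polynomials can be rebuilt from the single ones $\frakG_w(x):=\frakG_w(x;0)$ using the Demazure product $*$.

\begin{theorem}[Cauchy identity \cite{FK}]\label{thm:cauchy}
For $w\in S_n$,
\[
\frakG_w(x;y)=\sum_{w=u^{-1}*v}\beta^{\ell(u)+\ell(v)-\ell(w)}\,\frakG_v(x)\,\frakG_u(y).
\]
\end{theorem}

The monomials on the left are indexed by the set $\SPD(w)$ of \emph{super pipe dreams}, whose crosses carry black checkers for $x$ and red checkers for $y$. Dennin \cite{Den} realized Theorem~\ref{thm:cauchy} by a weight-preserving bijection, called \emph{rectification},
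\begin{equation}\label{eq:dennin}
\Rect\colon\SPD(w)\longrightarrow\coprod_{w=u^{-1}*v}\PD(v)\times\PD(u).
\end{equation}
This map is symmetric: passing to the \emph{adjoint} $\bfW^\dagger$, which transposes $\bfW$ and exchanges the colors, exchanges the two outputs \cite[Proposition~6.3]{Den}. Xu \cite{Xu} has since proved Dennin's conjecture that the biGrassmannian case is dual RSK.

Classic pipe dreams are one of many models for these polynomials. Another is given by \emph{bumpless pipe dreams} \cite{LLS,Wei}, and for $\beta=0$ Knutson and Udell \cite{KU} joined the two by $2^n$ \emph{types} of \emph{hybrid pipe dreams}, in which each row is either classic or bumpless. Bijections between models were found by Gao and Huang \cite{GH} and by Knutson and Udell for reduced diagrams, and by Huang, Shimozono, and Yu \cite{HSY} for nonreduced ones. To our knowledge, each of these keeps track of only one alphabet; for \cite{GH} this is pointed out in \cite{LOTRZ}.

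Our first result extends rectification to every type. Let $\SHPD_\tau(w)$ be the set of super hybrid pipe dreams of type $\tau$ for $w$, not necessarily reduced (Definition~\ref{def:hybrid}), and let $\HPD_\tau(w)$ consist of those without red checkers.

\begin{theorem}\label{thm:hybrid}
For $w\in S_n$ and any three types $\tau,\tau',\tau''$, there is an explicit weight-preserving bijection
\[
\SHPD_\tau(w)\longrightarrow\coprod_{w=u^{-1}*v}\HPD_{\tau'}(v)\times\HPD_{\tau''}(u).
\]
When all rows are classic, it is the map \eqref{eq:dennin}. Consequently there are explicit bijections $\SHPD_\tau(w)\to\SHPD_{\tau'}(w)$ preserving the weight in $x$, $y$, and $\beta$, and each $\SHPD_\tau(w)$ has generating function $\frakG_w(x;y)$.
\end{theorem}

Adjoints also make sense for the set $\SBPD(w)$ of super bumpless pipe dreams. Our second result extends the symmetry of rectification to this model.

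\begin{theorem}\label{thm:symmetric}
For $w\in S_n$ there is an explicit weight-preserving bijection
\[
\sRect\colon\SBPD(w)\longrightarrow\coprod_{w=u^{-1}*v}\PD(v)\times\PD(u)
\]
such that $\sRect(\bfW)=(V,U)$ implies $\sRect(\bfW^\dagger)=(U,V)$. Hence $\Phi:=\Rect^{-1}\circ\sRect$ is a weight-preserving bijection $\SBPD(w)\to\SPD(w)$ that commutes with adjoints.
\end{theorem}

The symmetry has a consequence for polynomials. If $z\in S_n$ is an involution with $k$ two-cycles, put $\hat\ell(z):=(\ell(z)+k)/2$. The \emph{involution Grothendieck polynomial} \cite{MP,MMY} of $z$ is
\[
\hatG_z:=\sum_{v^{-1}*v=z}\beta^{\ell(v)-\hat\ell(z)}\,\frakG_v(x).
\]
Set $x_{i\oplus i}:=x_i$, and $x_{i\oplus j}:=x_i+x_j+\beta x_ix_j$ for $i\ne j$. Marberg, Morales, and Yu \cite[Section~1.2]{MMY} proved the following formula for $\beta=0$ and conjectured it in general. A symplectic counterpart is due to Hamaker and Weigandt \cite{HW}.

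\begin{theorem}\label{thm:involution}
For every involution $z\in S_n$,
\[
\hatG_z=\sum_D\beta^{|O(D)|-\hat\ell(z)}\prod_{(i,j)\in O(D)}x_{i\oplus j}\prod_{(i,j)\in J(D)}(1+\beta x_{i\oplus j}).
\]
Here $D$ runs over the transpose-symmetric, possibly nonreduced bumpless pipe dreams for $z$, and $O(D)$ and $J(D)$ are the sets of positions $(i,j)$ with $i\ge j$ of the blank tiles and of the north--west elbows of $D$.
\end{theorem}

We build all of the flows from a term-by-term matching of the two sides of a Yang--Baxter equation. Such equations were used for the Cauchy identity in \cite{FK,BFHTW} and for bumpless pipe dreams in \cite{BS}. The idea of matching their terms appears in \cite{BP}, and Petrov \cite{Pet} derives RSK in this way. The scheme of flowing one color out of a two-colored diagram is Dennin's.

Sections~\ref{sect:perm} and~\ref{sect:hybrid} fix conventions for permutations and diagrams. Section~\ref{sect:flow} defines the flow of red checkers for every type. In the bumpless model the local rules for the two colors do not always commute; Section~\ref{sect:symmetry} isolates the failures and corrects them. Theorems~\ref{thm:hybrid} and~\ref{thm:symmetric} are proved in Section~\ref{sect:rect}. In Section~\ref{sect:apps} we deduce Theorem~\ref{thm:involution} and show that, on reduced diagrams, $\Phi$ is the only bijection compatible with the flows.

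\section{Permutations}\label{sect:perm}

Fix $n\ge1$ and put $[n]:=\{1,\dots,n\}$. Let $s_1,\dots,s_{n-1}$ be the simple transpositions in $S_n$, and let $\ell$ be the length function. The \emph{Demazure product} makes $S_n$ the monoid generated by the $s_i$ with relations
\[
s_i*s_i=s_i,\qquad s_i*s_{i+1}*s_i=s_{i+1}*s_i*s_{i+1},\qquad s_i*s_j=s_j*s_i\quad(|i-j|>1).
\]
Reversing a word inverts its Demazure product.

Our diagrams will be planar wiring diagrams with directed pipes. Move a curve through such a diagram from the entrances to the exits, and number the pipes along the curve from left to right. A crossing of the pipes in positions $a$ and $a+1$ has \emph{letter} $a$. If the letters are met in the order $a_1,\dots,a_r$, the \emph{permutation} of the diagram is $\partial:=s_{a_r}*\dots*s_{a_1}$. A different motion of the curve changes the word only by commutations. In particular, $\partial$ is unchanged if a piece that the curve can pass in one step is replaced by a piece with the same occupied boundary edges and the same permutation.

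\section{Hybrid pipe dreams}\label{sect:hybrid}

\subsection{Pipe dreams and super pipe dreams}

A \emph{pipe dream} \cite{BB,FK} is a subset of the staircase $\{(i,j)\in[n]^2: i+j\le n\}$. Its permutation is the Demazure product of the $s_{i+j-1}$, taken through rows $1,2,\dots$ in turn, with $j$ decreasing in each row.

In a \emph{super pipe dream} \cite{Den}, each position of the staircase has a \emph{content}, which is a subset of $\{x,y\}$. We call $x$ a \emph{black checker} and $y$ a \emph{red checker}. The permutation is that of the set of nonempty positions. These are the diagrams called ordinary in \cite{Den}; we do not generalize the others. Let $\PD(w)$ and $\SPD(w)$ be the sets of diagrams with permutation $w$, regarding a pipe dream as entirely black. For $\bfP\in\SPD(w)$ with $N$ checkers, put
\begin{equation}\label{eq:weight}
\wt(\bfP):=\beta^{N-\ell(w)}\prod_i x_i^{\#\{\text{black checkers in row }i\}}\prod_j y_j^{\#\{\text{red checkers in column }j\}}.
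\end{equation}
We take $\frakG_w(x;y):=\sum_{\bfP\in\SPD(w)}\wt(\bfP)$ as the definition. A map $\bfW\mapsto(V,U)$ as in \eqref{eq:dennin} is \emph{weight-preserving} if
\[
\wt(\bfW)=\beta^{\ell(u)+\ell(v)-\ell(w)}\wt(V)\cdot\wt(U)|_{x\to y}.
\]

\subsection{Super hybrid pipe dreams}

A \emph{type} is a word $\tau\in\{\tc,\tb\}^n$. It declares each row of an $n\times n$ board, from top to bottom, to be \emph{classic} or \emph{bumpless}. Bumpless rows use the tiles
\[
O=\tile{(0,0)}\qquad J=\tile{(.5,1)|-(0,.5)}\qquad F=\tile{(.5,0)|-(1,.5)}\qquad
H=\tile{(0,.5)--(1,.5)}\qquad I=\tile{(.5,0)--(.5,1)}\qquad {+}=\tile{(0,.5)--(1,.5)(.5,0)--(.5,1)}
\]
(blank, north--west elbow, south--east elbow, horizontal, vertical, cross). An $O$ must have nonempty content, a $J$ may have any content, and the other tiles have empty content. Contents are written as subscripts, as in $O_{xy}$.

In a classic row, a tile with empty content consists of any subset of the two arcs west--south and north--east. A tile with nonempty content is a cross, a horizontal pipe, or the north--east arc alone.

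\begin{definition}\label{def:hybrid}
A \emph{super hybrid pipe dream} of type $\tau$ is a tiling of the board by these tiles in which pipes match across interior edges and the boundary is as follows. One pipe enters each classic row from the west, one enters each bumpless row from the east, one leaves each column at the bottom, and no other boundary edge is occupied.
\end{definition}

The reduced tilings are those of \cite{KU}, drawn upside down. Pipes travel south and east in classic rows, and south and west in bumpless rows. Number the entrances $1,\dots,n$ going up the west side and then down the east side, and \emph{label} each row by the number of its entrance. The permutation $\partial(\bfP)$ is defined as in Section~\ref{sect:perm}. The weight is \eqref{eq:weight}, where row $i$ now means the row labeled $i$. We write $\SHPD_\tau$ for the union of the sets $\SHPD_\tau(w)$, and similarly for the other families.

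\begin{lemma}\label{lem:row}
Suppose pipes meet the top of a row in columns $\lambda_1<\dots<\lambda_k$ and its bottom in columns $\mu_1<\dots<\mu_{k+1}$. Put $\lambda_0:=0$ and $\lambda_{k+1}:=n+1$. Such a row exists exactly when $\lambda_{i-1}\le\mu_i\le\lambda_i$ for all $i$, with the first inequality strict if the row is classic. Its checkers and crossings are as follows.
\begin{itemize}
\item[(i)] Tiles in columns $j$ with $\lambda_{i-1}<j<\mu_i$ are \emph{forced}: they have any nonempty content.
\item[(ii)] If $\mu_i<\lambda_i<\mu_{i+1}$, the tile in column $\lambda_i$ is an elbow with any content.
\item[(iii)] If $\lambda_i=\mu_i$, that tile is $I$ in a bumpless row. In a classic row it has any content, and is a crossing exactly when the content is nonempty.
\item[(iv)] If $\lambda_i=\mu_{i+1}$, that tile is the bumpless cross ${+}$.
\end{itemize}
No other tile has a checker or a crossing. In particular, column $n$ has no checkers.
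\end{lemma}

\begin{proof}
For an edge between two tiles of the row, subtract the number of top pipes to its left from the number of bottom pipes to its left. By conservation of pipes, the result is $0$ or $1$. The edge is occupied when it is $1$ in a bumpless row, and when it is $0$ in a classic row. The statements now follow from the lists of tiles.
\end{proof}

In the row above, $\sum_i(\mu_i-\lambda_{i-1}-1)$ is the number of forced tiles minus the number of bumpless crosses. Summed over all rows, it telescopes to $0$. Every classic crossing holds a checker, so a diagram for $w$ has at least as many checkers as crossings, and hence at least $\ell(w)$ checkers. It is \emph{reduced} if it has exactly $\ell(w)$.

\subsection{The classic and bumpless types}\label{subsect:extreme}

For $\tau=\tc^n$, the rightmost occupied column increases strictly from each row to the next, so $\mu_i=i$ throughout. The row labeled $i$ therefore begins with $n-i$ tiles of kind (iii) and has no other checkers. Turning the board upside down identifies $\SHPD_\tau(w)$ with $\SPD(w)$.

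For $\tau=\tb^n$ we write $\SBPD(w)$. Forgetting the checkers leaves a bumpless pipe dream for $w$ in the sense of \cite{Wei}. The reduced elements of $\SBPD(w)$ are the decorated bumpless pipe dreams of \cite{Hua}. By Lemma~\ref{lem:row}, a diagram without checkers has $\mu_i=i$ throughout, so it is unique and its permutation is the identity. Transposition exchanges $H$ with $I$, fixes the other tiles, and reverses the word of a diagram. Thus the adjoint maps $\SBPD(w)$ to $\SBPD(w^{-1})$.

\section{Flow operators on super hybrid pipe dreams}\label{sect:flow}

From now on $A,A'$ denote subsets of $\{x\}$, and $B,B'$ denote subsets of $\{y\}$. We write $0$ for the empty set and juxtaposition for union.

\subsection{Gates}

A \emph{red gate} is a box inserted into two adjacent columns along a horizontal grid line. It has two upper and two lower edges, and takes one of three values.
\begin{itemize}
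\item[$0$:] It has no checker, and any pipes pass straight down.
\item[$y$:] It has a red checker. Either a single pipe passes straight down on the right, or two pipes cross.
\item[$s$:] It has a red checker, and a single pipe slants from the upper left to the lower right.
\end{itemize}
In particular, a nonzero gate has its lower right edge occupied. Write $(p;TT')$ for a gate $p$ above adjacent tiles $T,T'$, where $T'$ has no red checker. Write $(TT';p)$ for a gate below adjacent tiles, where now $T$ has no red checker.

\begin{lemma}\label{lem:slide}
For each kind of row there is a bijection from configurations $(p;TT')$ to configurations $(TT';p)$ that preserves the occupied boundary edges, the permutation, and the number of checkers of each color. If there are no red checkers, it leaves the tiles unchanged.
\end{lemma}

We refer to this bijection as \emph{sliding} the gate through the row.

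\begin{proof}
For a bumpless row, use Table~\ref{tab:slide}. The pairs of tiles that fit together are those in $\{O,J,I\}\times\{O,F,I\}$ and $\{F,H,{+}\}\times\{J,H,{+}\}$. Each of these eighteen pairs, with each permitted content and gate, occurs once as an input and once as an output. Every entry preserves the boundary edges and the checker counts. The entry $(y;{+}{+})\mapsto({+}{+};y)$ is the braid relation, and $(0;{+}{+})$ is unchanged. All other entries involve at most two pipes, with a crossing on both sides or on neither, so they also preserve the permutation.

\begin{table}[ht]
\[
\begin{array}{r@{\;\mapsto\;}l@{\qquad}r@{\;\mapsto\;}l}
(0;O_SO_x)&(O_xO_S;0) & (y;J_{AB}I)&({+}J_{AB};s)\\
(0;J_{AB}O_x)&(J_AO_{xB};0) & (s;O_SI)&(IO_S;s)\\
(0;O_{xB}F)&(O_xF;B) & (s;H{+})&({+}H;s)\\
(0;O_yF)&(FH;s) & (s;F{+})&(IF;y)\\
(0;J_{AB}F)&(J_AF;B) & (s;HJ_A)&(J_AO_y;0)\\
(0;J_{AB}I)&(J_AI;B) & (s;FJ_A)&(IO_{Ay};0)\\
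(B;O_xI)&(O_xI;B) & (B;O_{Ay}I)&(FJ_{AB};s)
\end{array}
\]
\[
\begin{array}{r@{\;\mapsto\;}l@{\qquad}l}
(B;TJ_A)&(TJ_{AB};0)&T\in\{F,H,{+}\}\\
(B;TT')&(TT';B)&TT'\in\{II,\ F{+},\ H{+},\ {+}{+}\}\\
(0;TT')&(TT';0)&TT'\in\{IO_x,\ IF,\ FH,\ HH,\ {+}H\}
\end{array}
\]
\caption{Sliding a red gate through a bumpless row. Here $S$ is any nonempty content.}
\label{tab:slide}
\end{table}

For a classic row, let the gate, the left tile, and the right tile have contents $B$, $C$, and $A$. Put $K:=AB$ and
\begin{equation}\label{eq:classic}
(C',K'):=\begin{cases}(C,K)&\text{if $C$ and $K$ are both nonempty,}\\ (K,C)&\text{otherwise.}\end{cases}
\end{equation}
Give the new left tile, right tile, and gate the contents $A':=K'\cap\{x\}$, $C'$, and $B':=K'\cap\{y\}$. This is a bijection on contents, and it preserves the checker counts.

It remains to draw the pipes. Record the incoming edges (west, north) and the outgoing edges (south, east) of a classic tile as binary words, and do the same for the upper and lower edges of a gate. An empty tile or gate acts as the identity. A nonempty one acts by the partial rule
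\[
e\colon\quad 10\mapsto01,\qquad 01\mapsto01,\qquad 11\mapsto11\ \text{with a crossing},\qquad 00\ \text{forbidden}.
\]
Let $e_1$ and $e_2$ apply this rule to the first two and the last two of three edges. Read from left to right, the old configuration acts on its three incoming edges by $e_2^Be_1^Ce_2^A$ and the new one by $e_1^{A'}e_2^{C'}e_1^{B'}$, where an exponent is $1$ if the content is nonempty and $0$ otherwise. By \eqref{eq:classic}, these words are equal or differ by one of the relations $e_ie_i=e_i$ and $e_2e_1e_2=e_1e_2e_1$.

The two sides of each relation have the same domain, outgoing edges, and permutation. This is immediate for the first. In the second, both sides are forbidden on fewer than two pipes. On two pipes both produce $011$ with at least one crossing, and on three pipes we have the braid relation.
\end{proof}

\noindent\textit{Remark:}\quad The effect of Table~\ref{tab:slide} on an isolated red checker closely resembles the column moves of \cite{LLS,GH} and, after transposing, the $K$-theoretic moves of \cite{HSY}. The table also allows red checkers to pass through black ones.

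\subsection{Flowing red checkers}

\begin{proposition}\label{prop:flow}
For every type $\tau$ and every $j\in[n-1]$ there is a bijection
\[
Y_j\colon\{\bfP\in\SHPD_\tau:\text{no red in column }j+1\}\longrightarrow
\{0,1\}\times\{\bfQ\in\SHPD_\tau:\text{no red in column }j\}.
\]
It reads and changes only columns $j$ and $j+1$. If $Y_j\bfP=(\epsilon,\bfQ)$, then
\begin{itemize}
\item[(i)] $\partial(\bfP)=s_j^\epsilon*\partial(\bfQ)$;
\item[(ii)] each row keeps its number of black checkers, and $\bfQ$ has $\epsilon$ fewer red checkers than $\bfP$.
\end{itemize}
\end{proposition}

\begin{proof}
Above columns $j$ and $j+1$ there are no pipes, so the only gate that fits is $0$. Insert it and slide it through all $n$ rows. At the bottom both lower edges are occupied, so the gate is either $0$ or a crossing. Remove it, and put $\epsilon=0$ or $\epsilon=1$ accordingly. Lemma~\ref{lem:slide} gives (i) and (ii) and shows that every step is reversible.
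\end{proof}

We say that $Y_j$ \emph{emits} the bit $\epsilon$. On $\SPD$ and $\SBPD$, conjugating $Y_i$ by the adjoint gives an operator $X_i$, which moves black checkers from row $i$ to row $i+1$.

\section{Symmetry theorem for bumpless flowing}\label{sect:symmetry}

All rows in this section are bumpless. We construct an operator that moves both colors at once and treats them alike. Let $\mathcal D_j$ be the set of $\bfP\in\SBPD$ with no red checker in column $j$ and no black checker in row $j$.

\begin{proposition}\label{prop:Z}
For $j\in[n-1]$ there is a bijection $Z_j\colon\mathcal D_{j+1}\to\{0,1\}^2\times\mathcal D_j$ with the following properties. If $Z_j\bfP=(\epsilon,\delta,\bfQ)$, then
\begin{itemize}
\item[(i)] $\partial(\bfP)=s_j^\epsilon*\partial(\bfQ)*s_j^\delta$;
\item[(ii)] $\bfQ$ has $\epsilon$ fewer red and $\delta$ fewer black checkers than $\bfP$, and for $i\notin\{j,j+1\}$ the red count of column $i$ and the black count of row $i$ are unchanged;
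\item[(iii)] $Z_j(\bfP^\dagger)=(\delta,\epsilon,\bfQ^\dagger)$.
\end{itemize}
\end{proposition}

A \emph{black gate} is the adjoint of a red gate. It has value $0$, $x$, or $s$, and it slides east through a vertical pair of tiles $T/T'$ by the adjoint of Table~\ref{tab:slide}. The paths of a red gate and a black gate meet in a single $2\times2$ block, which we now study.

A \emph{state} $(p,q)[T_1T_2/T_3T_4]$ is a block with top row $T_1T_2$ and bottom row $T_3T_4$, together with a red gate $p$ above it and a black gate $q$ to its west. We require that the right column has no red checker and the bottom row has no black checker. A \emph{final state} $[T_1T_2/T_3T_4](p,q)$ has the red gate below and the black gate to the east, with no red checker in the left column and no black checker in the top row.

Let $\Psi$ slide the red gate through the block and then the black gate, and let $\Psi'$ use the opposite order. A red slide preserves the black count of each row, and a black slide preserves the red count of each column. So both maps are bijections from states to final states. They preserve the boundary edges, the permutation, and the checker counts, and $\Psi'(\xi^\dagger)=\Psi(\xi)^\dagger$ for every state $\xi$.

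Call a state \emph{exceptional} if it lies in $E_1\cup E_2\cup E_3\cup E_3^\dagger$, where
\begin{gather*}
E_1:=\{(B,A)[O_SI/H{+}]\},\qquad E_2:=\{(B',A')[J_{AB}I/HJ]: A'B'\ne0\},\\
E_3:=\{(s,A')[FJ_A/{+}H]\}.
\end{gather*}
These four sets are disjoint, and $E_1$ and $E_2$ are closed under adjoints.

\begin{lemma}\label{lem:commute}
The maps $\Psi$ and $\Psi'$ agree on every state that is not exceptional, and on every state in which at most one color occurs.
\end{lemma}

\begin{proof}
If a color is absent, then its gate is $0$ and slides without effect in either order. Since the claim is invariant under adjoints, it remains to check the two-colored states up to adjoint.

We enumerate the blocks by $T_1$, the case $T_1=I$ being adjoint to $T_1=H$:
\[
\begin{array}{c|c|c}
T_1&T_2&T_3\\ \hline
O,\ J&O,\ F,\ I&O,\ F,\ H\\
H&H,\ J,\ {+}&O,\ F,\ H\\
F,\ {+}&H,\ J,\ {+}&I,\ J,\ {+}
\end{array}
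\]
The tile $T_4$ has no checkers. It is $J$ or ${+}$ if its north and west edges are both occupied, and otherwise these edges determine it. The gate $p$ can be nonzero only if $T_2$ has its north edge occupied, and can be $s$ only if, in addition, $T_1$ does not. The same holds for $q$, with $T_3$ in place of $T_2$ and west in place of north.

It follows that a state cannot have both colors if its top row is $HH$, or if its block is $[H{+}/O_yI]$, $[TH/IF]$, or $[TH/{+}H]$. Up to adjoint, every other nonexceptional state appears in Table~\ref{tab:block}. Each entry is obtained from four applications of Table~\ref{tab:slide} and its adjoint, and the result is the same in both orders. For example, on $(B,s)[O_{Ay}I/H{+}]$ the map $\Psi$ performs
\begin{gather*}
(B;O_{Ay}I)\mapsto(FJ_{AB};s),\qquad (s;H{+})\mapsto({+}H;s),\\
(s;F/{+})\mapsto(H/F;x),\qquad (x;J_{AB}/H)\mapsto({+}/J_{AB};s),
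\end{gather*}
while $\Psi'$ performs
\begin{gather*}
(s;O_{Ay}/H)\mapsto(H/O_{Ay};s),\qquad (s;I/{+})\mapsto({+}/I;s),\\
(B;H{+})\mapsto(H{+};B),\qquad (B;O_{Ay}I)\mapsto(FJ_{AB};s).
\end{gather*}
Both end at $[H{+}/FJ_{AB}](s,s)$.
\end{proof}

\begin{table}[ht]
\footnotesize
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r@{}l@{\;}l@{}l@{\qquad}r@{}l@{\;}l@{}l}
\st{0,0}{O_SO_x/O_yF}{FH/IO_S}{s,s} & \st{0,0}{O_SO_x/FH}{FH/IO_S}{0,s}\\
\st{0,A}{O_SO_x/HH}{FH/J_AO_S}{0,s} & \st{0,s}{O_SO_x/HH}{HH/O_xO_S}{0,s}\\
\st{0,0}{O_SF/FJ}{FH/IO_S}{0,0} & \st{0,0}{O_{AB}F/F{+}}{FH/IF}{B,A}\\
\st{0,A}{O_SF/HJ}{FH/J_AO_S}{0,0} & \st{0,s}{O_SF/HJ}{HH/O_xO_S}{0,0}\\
\st{0,A}{O_yF/H{+}}{FH/{+}H}{s,A} & \st{0,s}{O_yF/H{+}}{HH/FH}{s,x}\\
\st{0,A}{O_{xB}F/H{+}}{FH/J_AF}{B,x} & \st{0,s}{O_{xB}F/H{+}}{HH/O_xF}{B,x}\\
\st{B,A}{O_SI/HJ}{FJ_B/J_AO_S}{0,0} & \st{B,s}{O_SI/HJ}{HJ_B/O_xO_S}{0,0}\\
\st{s,s}{O_SI/HJ}{JO_y/O_xO_S}{0,0} & \st{s,s}{O_SI/H{+}}{{+}H/IO_S}{s,s}\\
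\st{B,s}{O_xI/H{+}}{H{+}/O_xI}{B,s} & \st{B,s}{O_{Ay}I/H{+}}{H{+}/FJ_{AB}}{s,s}\\
\hline
\st{0,0}{J_{AB}O_x/O_yF}{JF/FJ_{AB}}{s,s}\\
\st{0,0}{J_{AB}O_x/TH}{JF/TJ_{AB}}{0,s} & \st{0,x}{J_{AB}O_x/HH}{{+}H/J_AO_{xB}}{0,s}\\
\st{0,0}{J_{AB}T'/TJ}{JT'/TJ_{AB}}{0,0} & \st{0,0}{J_{AB}T'/T{+}}{JT'/T{+}}{B,A}\\
\st{0,x}{J_{AB}F/HJ}{{+}H/J_AO_{xB}}{0,0} & \st{0,x}{J_{AB}F/H{+}}{{+}H/J_AF}{B,x}\\
\st{0,x}{J_{AB}I/H{+}}{{+}{+}/J_AI}{B,s} & \st{y,x}{J_{AB}I/H{+}}{{+}{+}/{+}J_{AB}}{s,s}\\
\hline
\st{B,0}{HJ_A/O_yF}{HJ_B/FH}{s,A} & \st{s,0}{HJ_A/O_yF}{JO_y/FH}{s,A}\\
\st{B,0}{TJ_A/T'H}{TJ_B/T'H}{0,A} & \st{s,0}{HJ_A/TH}{JO_y/TH}{0,A}\\
\st{B,x}{TJ_A/T'H}{T{+}/T'J_{AB}}{0,s} & \st{s,x}{HJ_A/HH}{{+}H/J_AO_y}{0,s}\\
\st{B,s}{FJ_A/{+}H}{H{+}/FJ_{AB}}{0,s} & \st{s,s}{FJ_A/{+}H}{{+}H/IO_{Ay}}{0,s}\\
\st{B,A}{T{+}/T'J}{T{+}/T'J_{AB}}{0,0} & \st{B,A}{T{+}/T'{+}}{T{+}/T'{+}}{B,A}\\
\st{s,A}{H{+}/HJ}{{+}H/J_AO_y}{0,0} & \st{s,A}{H{+}/H{+}}{{+}H/{+}H}{s,A}\\
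\st{B,s}{F{+}/{+}J}{H{+}/FJ_{xB}}{0,0} & \st{B,s}{F{+}/{+}{+}}{H{+}/F{+}}{B,x}\\
\st{s,s}{F{+}/{+}J}{{+}H/IO_{xy}}{0,0} & \st{s,s}{F{+}/{+}{+}}{{+}H/IF}{y,x}\\
\st{0,A}{TH/J_BF}{TH/J_AF}{B,0} & \st{0,s}{FH/J_BF}{HH/O_xF}{B,0}\\
\st{B',A'}{TJ_A/J_BF}{TJ_{B'}/J_{A'}F}{B,A} & \st{B',s}{FJ_A/J_BF}{HJ_{B'}/O_xF}{B,A}\\
\st{s,s}{FJ_A/J_BF}{JO_y/O_xF}{B,A}
\end{array}
\]
\caption{The common values of $\Psi$ and $\Psi'$. The contents and the tiles $T,T'\in\{F,H,I,{+}\}$ take all values for which the input is a state.}
\label{tab:block}
\end{table}

The two orders do differ on some exceptional states, so a correction is needed there.

\begin{lemma}\label{lem:theta}
There is a bijection $\Theta$ from states to final states that commutes with adjoints and preserves the boundary edges, the permutation, and the number of checkers of each color. It agrees with $\Psi$ and $\Psi'$ on the states of Lemma~\ref{lem:commute}.
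\end{lemma}

\begin{proof}
Put $\Theta:=\Psi$ on nonexceptional states. It commutes with adjoints there by Lemma~\ref{lem:commute}. On $E_1$ and $E_2$, Table~\ref{tab:slide} gives the following values of $\Psi$:
\[
\begin{array}{r@{\;\mapsto\;}l@{\qquad}r@{\;\mapsto\;}l}
(B,A)[O_xI/H{+}]&[F{+}/J_AI](B,s), & (0,x)[J_{AB}I/HJ]&[{+}J_B/J_AO_x](0,0),\\
(B,0)[O_{Ay}I/H{+}]&[FJ_B/{+}H](s,A), & (y,A')[J_{AB}I/HJ]&[{+}J_B/J_{A'}O_{Ay}](0,0),\\
(B,x)[O_{Ay}I/H{+}]&[F{+}/{+}J_{AB}](s,s).
\end{array}
\]
We define $\Theta$ by redistributing these outputs:
\[
\begin{array}{r@{\;\mapsto\;}l@{\qquad}r@{\;\mapsto\;}l}
(B,A)[O_xI/H{+}]&[F{+}/J_AI](B,s), & (B',A')[J_{AB}I/HJ]&[{+}J_B/J_AO_{A'B'}](0,0),\\
(B,A)[O_yI/H{+}]&[FJ_B/{+}H](s,A),\\
(B,A)[O_{xy}I/H{+}]&[F{+}/{+}J_{AB}](s,s).
\end{array}
\]
For $i=1,2$ this is a bijection $E_i\to\Psi(E_i)$. By inspection it commutes with adjoints, preserves the checker counts, and equals $\Psi$ when only one color occurs. All states of $E_i$ have the same boundary edges and consist of two pipes crossing at least once. So $\Theta$ preserves boundary edges and permutations because $\Psi$ does.

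Finally, $\Psi$ sends $(s,A')[FJ_A/{+}H]\in E_3$ to
\[
[IO_y/{+}H](0,A')\quad\text{if }A=0,\qquad\qquad [IF/{+}J_{A'y}](0,s)\quad\text{if }A=x.
\]
The value of $\Psi'$ on the same state is given by this display with $A$ and $A'$ exchanged. Hence $\Psi(E_3)=\Psi'(E_3)$, and taking adjoints gives $\Psi'(E_3^\dagger)=\Psi(E_3^\dagger)$. Put $\Theta:=\Psi$ on $E_3$ and $\Theta:=\Psi'$ on $E_3^\dagger$, which is compatible with adjoints. On each of the four exceptional sets, $\Theta$ is injective with the same image as $\Psi$, so $\Theta$ is a bijection.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
Insert a red gate $0$ above columns $j,j+1$ and a black gate $0$ to the west of rows $j,j+1$. Slide each until it reaches the block $\{j,j+1\}^2$, and apply $\Theta$ to the resulting state. Then slide the red gate to the south boundary and the black gate to the east boundary. Remove both, and let $\epsilon$ and $\delta$ record whether the red and the black gate are crossings.

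The slides take place in four disjoint regions, which the adjoint exchanges in pairs. Bijectivity and (i)--(iii) therefore follow from Lemmas~\ref{lem:slide} and~\ref{lem:theta}.
\end{proof}

\section{Rectification and the Cauchy identity}\label{sect:rect}

\subsection{Hybrid rectification}

\begin{proposition}\label{prop:rect}
For every type $\tau$ and every $w\in S_n$ there is a weight-preserving bijection
\[
\Rect_\tau\colon\SHPD_\tau(w)\longrightarrow\coprod_{w=u^{-1}*v}\HPD_\tau(v)\times\PD(u).
\]
For $\tau=\tc^n$ it is the map \eqref{eq:dennin}.
\end{proposition}

\begin{proof}
Let \emph{sweep $k$} apply $Y_k,Y_{k+1},\dots,Y_{n-1}$ in this order, and let $\epsilon_{kj}$ be the bit emitted by $Y_j$ during this sweep. Column $n$ never has checkers. So by Proposition~\ref{prop:flow}, sweep $k$ is a bijection
\[
\{\text{no red in columns}>k\}\longrightarrow\{0,1\}^{n-k}\times\{\text{no red in columns}\ge k\},
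\]
and $\sum_j\epsilon_{kj}$ is the number of red checkers that were in column $k$.

Given $\bfW$, perform sweeps $n-1,n-2,\dots,1$. Let $V\in\HPD_\tau$ be the diagram that remains, and put
\begin{equation}\label{eq:U}
U:=\{(k,j-k+1):\epsilon_{kj}=1\}.
\end{equation}
Then $\Rect_\tau(\bfW):=(V,U)$ defines a bijection $\SHPD_\tau\to\HPD_\tau\times\PD$. The indices $j$ of the nonzero bits, in order of emission, form the reverse of the word of $U$. Proposition~\ref{prop:flow}(i) thus gives $\partial(\bfW)=\partial(U)^{-1}*\partial(V)$. Each row keeps its black count, and row $k$ of $U$ has one element for each red checker in column $k$ of $\bfW$. So weights are preserved.

Now let $\tau=\tc^n$, and use the coordinates of \cite{Den}, where rows are indexed by all integers. The operator $Y_j^+$ of \cite[Proposition~4.1]{Den} is the rule \eqref{eq:classic} applied to the rows in decreasing order. Indeed, with an empty gate and $y\in C$, the rule swaps the two contents if $A=x$ (a $1$-ladder) and picks up the red checker if $A=0$ (the foot of a big ladder). With a nonempty gate, it swaps the two contents if $C\ne0$ (a middle row) and deposits the red checker on the right if $C=0$ (the top of the ladder).

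The map \eqref{eq:dennin} uses these operators to advance all red checkers by one column, $m$ times over, for large $m$. The black checkers then form $V$. The red ones, moved back $m$ columns along their antidiagonals, form the transpose of $U$. Since $Y_j^+$ and $Y_{j'}^+$ commute when $|j-j'|\ge2$, we may instead advance the red checkers of column $n-1$ by $m$ steps, then those of column $n-2$, and so on. In the positive rows this is our sequence of sweeps. A checker emitted by $Y_j$ in sweep $k$ lands at $(0,j+1)$. The nonpositive rows have no black checkers, so each later step moves it along its antidiagonal, until it reaches column $k+m$. It therefore contributes $(k,j-k+1)$ to $U$, as in \eqref{eq:U}.
\end{proof}

\subsection{Changing the type}

Once the red checkers are gone, the type can be changed locally. For reduced diagrams the next result is due to Knutson and Udell \cite{KU}. We follow their strategy of exchanging rows, and give a proof that covers nonreduced diagrams.

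\begin{proposition}\label{prop:exchange}
Suppose $\tau'$ is obtained from $\tau$ by changing the first letter or by exchanging two adjacent distinct letters. Then for each $v\in S_n$ there is an explicit weight-preserving bijection $\HPD_\tau(v)\to\HPD_{\tau'}(v)$.
\end{proposition}

\begin{proof}
Under either operation, the rows keep their labels. A top row of either kind is determined by the column $\mu_1$ of its pipe, and has $\mu_1-1$ checkers and no crossing. This settles the first operation.

For the second, fix the diagram outside the two rows. Write $\tc\tb$ for the order with the classic row on top and $\tb\tc$ for the other. Let the pipes meet the top, middle, and bottom lines of this strip in the columns
\[
\lambda_1<\dots<\lambda_k,\qquad\mu_1<\dots<\mu_{k+1},\qquad\nu_1<\dots<\nu_{k+2},
\]
and put $\lambda_0:=0$ and $\lambda_{k+1}:=n+1$. Only $\mu$ varies. For $0\le i\le k+1$, let $\sigma_i\in\{<,=,>\}$ be the relation of $\lambda_i$ to $\nu_{i+1}$. For $i\in[k+1]$, let \emph{window $i$} be the interval of columns
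\[
[l_i,r_i]:=[\max(\lambda_{i-1},\nu_i),\ \min(\lambda_i,\nu_{i+1})].
\]
By Lemma~\ref{lem:row}, the $\mu_i$ range independently over their windows, subject to $\mu_i\ne\lambda_{i-1}$ for $\tc\tb$ and to $\mu_i\ne\nu_{i+1}$ for $\tb\tc$. We may assume that no window is empty. A column outside the windows has no crossing, and has either two forced checkers or no checkers, independently of $\mu$ and of the order.

If $\sigma_i$ is $=$, we set aside one optional checker of the classic row, called \emph{spare $i$}. Its place is column $\lambda_i$ for $\tc\tb$ and column $\mu_{i+1}$ for $\tb\tc$. In this case windows $i$ and $i+1$ share a column, whose bumpless tile we assign to window $i$ for $\tc\tb$ and to window $i+1$ for $\tb\tc$. A \emph{filling} of window $i$ is a choice of $\mu_i$ and of the optional checkers in the window other than spares. A strip is then an independent choice of a filling of each window and a set of spares.

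\emph{Matching the fillings.} Let $c$ and $b$ mark checkers in the classic and bumpless rows, and let $t$ mark crossings, always ignoring spares. Put $h:=r_i-l_i$. If $h=0$, then either $\lambda_{i-1}=\nu_{i+1}$ and neither order has a filling, or $\lambda_i=\nu_i$ and both orders have generating function $1+ct$. For $h\ge1$, put $g:=\sum_{m=1}^{h-1}c^{m-1}b^{h-1-m}$. Lemma~\ref{lem:row} gives the following contributions, where $\ge$ stands for either $=$ or $>$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
(\sigma_{i-1},\sigma_i)&\text{order}&\mu_i=l_i&l_i<\mu_i<r_i&\mu_i=r_i\\ \hline
(<,<)&\tc\tb&b^h(1+c)&bc(1+b)(1+c)g&c^h(1+b)(1+ct)\\
&\tb\tc&c^h(1+b)(1+ct)&bc(1+b)(1+c)g&b^h(1+c)\\ \hline
(<,\ge)&\tc\tb&b^{h-1}&c(1+b)g&c^ht\\
&\tb\tc&c^{h-1}(1+ct)&b(1+c)g&0\\ \hline
(=,<)&\tc\tb&0&b(1+b)(1+c)g&c^{h-1}(1+b)(1+ct)\\
&\tb\tc&c^h(1+b)t&c(1+b)^2g&b^{h-1}(1+b)\\ \hline
(=,\ge)&\tc\tb&0&(1+b)g&c^{h-1}t\\
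&\tb\tc&c^{h-1}t&(1+b)g&0
\end{array}
\]
If $\sigma_{i-1}$ is $>$, multiply the entries for $=$ by $1+c$. In every case the two orders have the same total, because $(c-b)g=c^{h-1}-b^{h-1}$. Match the fillings that have a given monomial in lexicographic order, and keep the same set of spares. This is a bijection between the two kinds of strips that preserves the checker count of each row.

\emph{Comparing the permutations.} Number the $k+2$ pipes of the strip from left to right and read the crossings in the direction of travel. The letters increase along the classic row and decrease along the bumpless row. Let $M$ be the set of windows whose filling has a crossing; it is the same for matched strips. The crossing of window $i\in M$ has letter $i$. Moreover:
\begin{itemize}
\item For $\tc\tb$, this crossing is in the classic row exactly when $\sigma_i$ is $<$. Spare $i$, if present, adds a letter $i$ to the classic row when $i\in M$, and otherwise adds no letter.
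\item For $\tb\tc$, this crossing is in the classic row exactly when $\sigma_{i-1}$ is $<$. Spare $i$, if present, adds a letter $i+1$ to the classic row when $i+1\in M$, and otherwise adds no letter.
\end{itemize}
If $\sigma_i$ is $<$, then in both words every $i$ precedes every $i+1$. If $\sigma_i$ is $>$, then in both words every $i$ follows every $i+1$. Cut $[k+1]$ into intervals at all such $i$. By commutations, both words become concatenations of their subwords on these intervals, taken in the same order. So it suffices to treat one interval.

Let $\pi$ be the decreasing product of the $s_i$ for $i\in M$ in this interval. Put $f_i:=s_i$ for $i\in M$ and $f_i:=1$ otherwise. If the spares present in the interval are $i_1<\dots<i_r$, the two subwords have Demazure products
\[
f_{i_1}*\dots*f_{i_r}*\pi\qquad\text{and}\qquad\pi*f_{i_1+1}*\dots*f_{i_r+1}.
\]
These are equal because $f_i*\pi=\pi*f_{i+1}$ whenever $i$ and $i+1$ lie in the interval. Indeed, this is a braid relation if both belong to $M$, and otherwise each side equals $\pi$.
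\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hybrid}]
Move the highest bumpless row to the top, make it classic, and repeat. By Proposition~\ref{prop:exchange}, this defines a weight-preserving bijection $\kappa_\tau\colon\HPD_\tau(v)\to\PD(v)$ for all $\tau$ and $v$, which is the identity for $\tau=\tc^n$. By Proposition~\ref{prop:rect}, the map
\[
(\kappa_{\tau'}^{-1}\kappa_\tau\times\kappa_{\tau''}^{-1})\circ\Rect_\tau
\]
is the required bijection. The last assertion follows by composing one such map with the inverse of another.
\end{proof}

\subsection{Symmetric rectification}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
We repeat the sweeps with $Z_j$ in place of $Y_j$. For $k=n-1,\dots,1$, apply $Z_k,Z_{k+1},\dots,Z_{n-1}$, and let $(\epsilon_{kj},\delta_{kj})$ be the bits emitted by $Z_j$. Neither row $n$ nor column $n$ can hold a checker, so $\mathcal D_n=\SBPD$. By Proposition~\ref{prop:Z}(ii), sweep $k$ is a bijection
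\[
\bigcap_{j>k}\mathcal D_j\longrightarrow\{0,1\}^{2(n-k)}\times\bigcap_{j\ge k}\mathcal D_j.
\]
After the last sweep we reach the unique diagram without checkers. Hence $\bfW\in\SBPD$ is determined by its bits, and all choices of bits occur.

Define $U$ from the $\epsilon_{kj}$ by \eqref{eq:U}, define $V$ from the $\delta_{kj}$ in the same way, and put $\sRect(\bfW):=(V,U)$. Proposition~\ref{prop:Z}(i) gives $\partial(\bfW)=\partial(U)^{-1}*\partial(V)$. By part (ii), $\sum_j\epsilon_{kj}$ is the red count of column $k$ of $\bfW$ and $\sum_j\delta_{kj}$ is the black count of row $k$, so weights are preserved. By part (iii), replacing $\bfW$ with $\bfW^\dagger$ exchanges the two families of bits, and hence exchanges $U$ and $V$. The map $\Rect$ has the same symmetry by \cite[Proposition~6.3]{Den}, which gives the statement about $\Phi$.
\end{proof}

For example, take $w=132$ and let $\bfW$ have rows $O_{xy}FH$, $FJ_{xy}F$, and $IF{+}$. Sweep $2$ removes both checkers from the $J$ and emits $(1,1)$. In sweep $1$, the operator $Z_1$ moves $O_{xy}$ to position $(2,2)$ and emits $(0,0)$, and then $Z_2$ emits $(1,1)$. Thus $V=U=\{(1,2),(2,1)\}$.

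\section{Further applications}\label{sect:apps}

\subsection{Involution Grothendieck polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:involution}]
By Theorem~\ref{thm:symmetric}, $\bfW=\bfW^\dagger$ if and only if the two components of $\sRect(\bfW)$ coincide. So $\sRect$ restricts to a bijection
\[
\{\bfW\in\SBPD(z):\bfW=\bfW^\dagger\}\longrightarrow\coprod_{v^{-1}*v=z}\PD(v)
\]
that preserves the black count of each row. Give a black checker in row $i$ the weight $\beta x_i$, and give red checkers the weight $1$. The right side then has generating function $\sum_v\beta^{\ell(v)}\frakG_v(x)=\beta^{\hat\ell(z)}\hatG_z$.

An element of the left side is a symmetric bumpless pipe dream $D$ for $z$, with a choice of contents on $O(D)\cup J(D)$. For $i>j$, a red checker at $(i,j)$ corresponds to a black checker at $(j,i)$. A blank at $(i,j)$ therefore contributes $\beta x_i+\beta x_j+\beta^2x_ix_j=\beta x_{i\oplus j}$, and an elbow $J$ contributes $1+\beta x_{i\oplus j}$. A diagonal content must be empty or $\{x,y\}$, so the contributions at $(i,i)$ are $\beta x_i$ and $1+\beta x_i$. Summing over $D$ and dividing by $\beta^{\hat\ell(z)}$ gives the formula.
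\end{proof}

\noindent\textit{Remark:}\quad The map $\Phi$ restricts to a bijection between self-adjoint elements of $\SBPD(z)$ and of $\SPD(z)$. It thus matches the terms of Theorem~\ref{thm:involution} with those of a sum over symmetric classic pipe dreams. For formulas of the latter kind, see \cite{HMP,MP}.

\subsection{Uniqueness for double Schubert polynomials}

The reduced diagrams are those that survive at $\beta=0$. By Proposition~\ref{prop:flow}, the flows send reduced diagrams to reduced diagrams. We say that a map \emph{commutes with a flow} if it intertwines the resulting diagrams and preserves the emitted bit.

\begin{proposition}\label{prop:unique}
The restriction of $\Phi$ is the unique weight-preserving bijection from the reduced elements of $\SBPD$ to the reduced elements of $\SPD$ that commutes with all $X_i$ and all $Y_j$.
\end{proposition}

\begin{proof}
A two-colored exceptional state always has a checker that can be erased without changing its permutation. Such a checker is found on a $J$, on an $O_{xy}$, in a one-pipe gate of value $x$ or $y$, or in one of two crossing gates of a state in $E_2$. Suppose this state arose when two gates met in a reduced diagram for $w$. Erasing the checker and sliding the gates back would produce an element of $\SBPD(w)$ with fewer than $\ell(w)$ checkers, which is impossible.

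By Lemmas~\ref{lem:commute} and~\ref{lem:theta}, it follows that each $X_i$ commutes with each $Y_j$ on reduced bumpless diagrams, and that $Z_j$ is the composite of $X_j$ and $Y_j$. So $\sRect$ can be computed by first performing the red sweeps, which give $U$, and then the black sweeps, which give $V$.

Now let $\bfP$ have any type, and suppose that $Y_j\bfP=(\epsilon,\bfQ)$. The red sweeps $k\ge j+2$ commute with $Y_j$. Sweep $j+1$ is trivial for $\bfP$, and sweep $j$ is trivial for $\bfQ$. Also, sweep $j$ consists of $Y_j$ followed by sweep $j+1$. Hence if $\Rect_\tau(\bfP)=(V,U)$, then $\epsilon=1$ exactly when $(j,1)\in U$, and $\Rect_\tau(\bfQ)=(V,U')$. Here $U'$ is obtained from $U$ by discarding $(j,1)$ and moving every other $(j,a)$ to $(j+1,a-1)$. This description does not depend on $\tau$, so $\Phi$ commutes with $Y_j$ on reduced diagrams. Since $\Phi$ commutes with adjoints, it also commutes with $X_i$.

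Finally, any map that commutes with the flows preserves the bits emitted by the red sweeps followed by the black sweeps. These bits determine a super pipe dream, which proves uniqueness.
\end{proof}

\end{document}
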